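# A short proof of the Bedford–Smillie theorem on Hénon maps of maximal entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0<|b|<0.08$, Bedford and Smillie proved that the Hénon map $(x,y)\mapsto(a-x^2-by,x)$ has maximal entropy exactly on a half-line $a\ge a_b$. It is a hyperbolic horseshoe for $a>a_b$ and has a generically unfolding quadratic tangency at $a_b$. We give a short proof. The tangency orbit yields a maximum principle for the Hénon recurrence. This principle and Brouwer's theorem give as many real periodic solutions as Bézout's bound allows, even after a small perturbation of the equations. Hyperbolicity follows because there is no room for another solution.

## 1. Introduction

Let $f=f_{a,b}:\mathbb R^2\to\mathbb R^2$ be given by $f(x,y)=(a-x^2-by,\,x)$, with $b\neq0$. Its topological entropy $h(f)$ is at most $\log 2$ [FM]. We call $f$ a *hyperbolic horseshoe* if its nonwandering set $\Omega$ is a compact hyperbolic set on which $f$ is conjugate to the full two-shift.

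**Theorem.** *For each $b$ with $0<|b|\le0.08$ there is a number $a_b$, with*
$$2+|b|<a_b<2+4|b|,$$
*that has the following properties.*

1. *$h(f_{a,b})<\log2$ for $a<a_b$, and $h(f_{a,b})=\log 2$ for $a\ge a_b$. In particular, $a_b$ is unique.*
2. *For $a>a_b$, the map $f_{a,b}$ is a hyperbolic horseshoe.*
3. *For $a=a_b$, there is a quadratic tangency between stable and unstable manifolds of fixed points. It is homoclinic if $b>0$ and heteroclinic if $b<0$. It unfolds generically: the two manifolds move past each other with nonzero speed as $a$ varies.*
4. *The function $b\mapsto a_b$ is analytic on $(-0.08,0)$ and on $(0,0.08)$. With $a_0=2$, it is continuous but not differentiable at $0$.*

At $b=0$ the map is not a diffeomorphism, and $a_0=2$ is the classical threshold for $x\mapsto a-x^2$.

### Previous results

Devaney and Nitecki [DN] proved that $f$ is a horseshoe for large $a$. Statements 1–4 are Theorems 1 and 2 of Bedford and Smillie [BS3]. Their proof uses crossed mappings between three boxes in $\mathbb C^2$ and an inductive analysis of the positions of all pieces of an unstable manifold. For hyperbolicity it invokes the main theorem of [BS2], that a map of maximal entropy is either hyperbolic or has a tangency. That theorem rests on the theory of quasi-expansion [BS1].

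Arai and Ishii [AI] extended the description of the horseshoe and maximal entropy loci to all $b\ne0$; see also [AIT]. They use complex boxes, [BS2], and computer assistance. Cao, Luzzatto and Rios [CLR] proved hyperbolicity up to the first tangency for Hénon-like families by real methods, using hyperbolic coordinates and critical points. Their result is for sufficiently small $|b|$, with no explicit range.

### What is new

The contribution is the proof, which rests on two steps.

* **A maximum principle (§5).** One summation by parts compares the tangency orbit with every bounded sequence. This replaces the analysis of the pieces of the unstable manifold.
* **Hyperbolicity by counting (§§6–7).** Hyperbolicity follows from a count of periodic solutions that survives perturbation. This replaces [BS1] and [BS2]. All $a>a_b$ are treated at once, without cone fields, structural stability, or [DN].

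All numerical estimates can be checked by hand. We do not claim the larger range of $b$ obtained in [AI].

Several tools are borrowed. The square-root iteration of §4 is familiar from the anti-integrable limit [SM]. Bounded solutions of the adjoint equation are the standard tool of Melnikov theory. The bound $2^N$ on periodic points is in [FM]. The test sequences in §7 come from the theory of exponential dichotomies [C]. Section 3 reproves, by the same potential-theoretic idea, multiplier bounds from [BS1, BS2], and applies them as in [BS3].

### Results used without proof

Besides textbook theorems, we use two background facts about the extension of $f$ to $\mathbb C^2$. Both concern a single map, and both also underlie [BS3].

**(A)** [BLS, Theorem 10.1] The following are equivalent: $h(f)=\log2$; every bounded orbit in $\mathbb C^2$ is real; every periodic orbit in $\mathbb C^2$ is real.

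**(B)** [HO] The function $G=\lim_{n\to\infty} 2^{-n}\log^+\|f^n\|$ satisfies $G\circ f=2G$. It is positive and pluriharmonic on the open set of points with unbounded forward orbit.

Fact (A) serves only to translate reality of orbits into statement 1. Fact (B) is used only in §3.

## 2. Notation

Put $\varepsilon=|b|\le0.08$. All norms are supremum norms. For sequences $x,v$ indexed by $\mathbb Z$, define
$$F_n(x)=x_n^2+x_{n+1}+bx_{n-1},\qquad (L_xv)_n=v_{n+1}+2x_nv_n+bv_{n-1}.$$
Then
$$F_n(x+v)=F_n(x)+(L_xv)_n+v_n^2. \tag{1}$$
The points $q_n(x)=(x_n,x_{n-1})$ form an orbit of $f$ exactly when $F_n(x)=a$ for all $n$. We then call $x$ itself an orbit. The vectors $(v_n,v_{n-1})$ form an orbit of $Df$ along $x$ exactly when $L_xv=0$.

For $a>0$ the fixed points are $(p,p)$, where $p$ is one of the roots $p_-<0<p_+$ of $p^2+(1+b)p=a$. Their eigenvalues solve $\Lambda^2+2p\Lambda+b=0$. If $2|p|>1+b$, the point is a saddle. Its unstable eigenvalue $\Lambda$ is then real, has sign opposite to $p$, and satisfies
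$$2|p|=|\Lambda|+b/|\Lambda|. \tag{2}$$
This always applies to $p_-$. If $a\ge1.8$, then $|p_\pm|>0.9$, so it applies to both fixed points.

## 3. Small values of $a$

**Lemma 1.** *If every bounded complex orbit is real, then $a>2+\varepsilon$.*

*Proof.* The two roots of $t^2-(1+b)t+(1+b)^2-a$, repeated alternately, form an orbit. They are therefore real, so $a\ge\frac34(1+b)^2>0$.

Let $(p,p)$ be a saddle as in §2. Poincaré's parametrization of its complex unstable manifold is a holomorphic map $\Psi:\mathbb C\to\mathbb C^2$ with $f(\Psi(\zeta))=\Psi(\Lambda\zeta)$. We normalize its first coordinate to be $p-\zeta+O(\zeta^2)$. The orbit $x$ of $\Psi(\zeta)$ is bounded in the past, and
$$\Lambda^{-n}(p-x_n)\to\zeta\qquad(n\to-\infty).$$
For $\zeta\notin\mathbb R$ this orbit is not real, so it is unbounded in the future. By (B), $g=G\circ\Psi$ is positive and harmonic off $\mathbb R$, and $g(\Lambda\zeta)=2g(\zeta)$.

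By Harnack's inequality, a positive harmonic function $u$ on the right half-plane satisfies $u(t)\le t\,u(1)$ for $t\ge1$. Taking $u(w)=g(iw)$ and $t=\Lambda^2$ gives $|\Lambda|\ge2$.

For $p=p_-$ we have $\Lambda>1$, and the orbit is also unbounded when $\zeta>0$. Indeed, suppose it is bounded, hence real. Put $y_n=p-x_n$ and $e_n=y_n-(b/\Lambda)y_{n-1}$. The recurrence becomes
$$e_{n+1}=\Lambda e_n+y_n^2.$$
Since $e_n>0$ for very negative $n$, we get $e_n\to\infty$, a contradiction. So $g$ is positive and harmonic off $(-\infty,0]$. Taking $u(w)=g(w^2)$ and $t=\sqrt\Lambda$ gives $\Lambda\ge4$.

By (2), $|p_-|\ge2+b/8$. Hence
$$a=|p_-|\,(|p_-|-1-b)\ge2-\tfrac{13}8b-\tfrac7{64}b^2 .$$
This proves the lemma for $b<0$. For $b>0$ it gives $a>1.8$, so $p_+$ is a saddle too. Then $|\Lambda|\ge2$ gives $p_+\ge1+b/4$, and $a\ge(1+b/4)(2+5b/4)>2+b$. ∎

## 4. The tangency

Let $I=[2+\varepsilon,\,2+4\varepsilon]$. For $n\ne0$ define signs
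$$s_1=1,\qquad s_n=-1\ \ (n\ge2),\qquad s_{-1}=\operatorname{sgn}b,\qquad s_n=-\operatorname{sgn}b\ \ (n\le-2).$$
We solve the recurrence with these signs at every index except $0$.

**Lemma 2.** *For $a\in I$ and complex $z$ with $|z|\le\frac12$, there is a sequence $x=x(a,z)$ with $x_0=z$ and $F_n(x)=a$ for all $n\neq0$, such that:*

*(a) $\|x\|\le2.2$. Also $s_n\operatorname{Re}x_n\ge1.9$ for $n\ge1$, and $s_n\operatorname{Re}x_n\ge0.3$ for $n\le-1$.*

*(b) $x$ is real when $z$ is real. Near each $(a,b,z)$, all the $x_n$ extend holomorphically in these three variables to a common neighbourhood, where they remain bounded by $2.2$.*

*(c) The function $H(a,z)=F_0(x)-a$ satisfies*
$$\left|H(a,z)-\left(z^2-\tfrac23(a-2)+\tfrac32\varepsilon\right)\right|\le0.8\,\varepsilon .$$

*Proof.* Put $d=a-2\in[\varepsilon,4\varepsilon]$ and $m=2+d/3$, so that $m^2=a+m+d^2/9$. Let $X$ be the set of complex sequences $(x_n)_{n\ne0}$ satisfying

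* $|s_nx_n-m|\le\varepsilon$ for $n\ge1$;
* $|x_n|\le2.2$, $\ s_n\operatorname{Re}x_n\ge0$, and $\operatorname{Re}x_n\le1.91+d$ for $n\le-1$;
* $|x_{-1}|\le1.6+d$.

All entries of such a sequence have modulus at most $2.2$. With $x_0=z$, define
$$T(x)_n=s_n\sqrt{w_n},\qquad w_n=a-x_{n+1}-bx_{n-1}\qquad(n\ne0).$$
We use the principal square root, for which $\operatorname{Re}\sqrt w\ge\sqrt{\operatorname{Re}w}$ when $\operatorname{Re}w>0$.

*$T$ maps $X$ into $X$.* For $n\ge1$,
$$|w_n-m^2|\le\varepsilon+d^2/9+\varepsilon|x_{n-1}|\le(1.15+|x_{n-1}|)\,\varepsilon<0.27 .$$
So $\operatorname{Re}\sqrt{w_n}>1.9$, and
$$|\sqrt{w_n}-m|\le\frac{1.15+|x_{n-1}|}{3.9}\,\varepsilon<0.9\,\varepsilon. \tag{3}$$

For $n\le-1$, the choice of signs gives $\operatorname{Re}(bx_{n-1})\le0$. Hence $\operatorname{Re}w_n\ge0.09$ and $\operatorname{Re}\sqrt{w_n}\ge0.3$. Moreover,
$$|w_n|\le2.32+1.08\cdot2.2<2.2^2,$$
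$$|w_{-1}|\le2.5+3.2d<(1.6+d)^2,\qquad |w_{-2}|\le3.6+4.2d<(1.91+d)^2 .$$
In the last inequality the two sides differ by $(d-0.19)^2+0.012$.

It remains to bound $\operatorname{Re}T(x)_n$ from above when $n\le-3$ and $s_n=1$. In that case $\operatorname{Re}x_{n+1}\ge0$, so
$$|w_n|\le\sqrt{2.32^2+2.2^2}+0.18<3.4<1.91^2 .$$

*$T$ is a contraction.* Give $X$ the complete metric $\sup_n\kappa_n|x_n-x_n'|$, where $\kappa_n=1$ for $n>0$ and $\kappa_n=0.3^{|n|}$ for $n<0$. Since $\sqrt w-\sqrt{w'}=(w-w')/(\sqrt w+\sqrt{w'})$, the Lipschitz constant of $T$ is at most
$$\max\left(\frac{1+\varepsilon}{3.8},\ \frac{0.3+\varepsilon/0.3}{0.6}\right)<0.95 .$$
Its fixed point is the required sequence, and (a) follows.

*Proof of (b).* For real $z$, the map $T$ preserves real sequences, so its fixed point is real. Next, $T(X)$ satisfies the inequalities defining $X$ with a margin independent of $n$. So $T$ remains a contraction of the same set $X$ after a small complex change of $(a,b,z)$. The iterates of a fixed starting point are holomorphic in the parameters, and each coordinate converges uniformly. By the margin and uniqueness of fixed points, the limit agrees with the solutions already defined at nearby parameters.

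*Proof of (c).* We have
$$H=z^2-\tfrac23d+(x_1-m)+\varepsilon\sqrt{w_{-1}} .$$
By (3) with $|x_0|\le\frac12$, we get $|x_1-m|\le0.43\varepsilon$. Also $|w_{-1}-\frac94|\le0.25+0.5+0.18=0.93$ and $\operatorname{Re}w_{-1}\ge1.5$. Hence $|\sqrt{w_{-1}}-\frac32|\le0.93/2.7<0.35$. ∎

### Definition of $a_b$

The sequence $x(a,z)$ is an orbit exactly when $H(a,z)=0$. By (c), $|H-z^2|<2\varepsilon<\frac14$. So $H(a,\pm\frac12)>0$, and by Rouché's theorem $H(a,\cdot)$ has exactly two zeros in $|z|<\frac12$, counted with multiplicity. Estimate (c) also gives
$$H(2+\varepsilon,z)>0\quad\text{for real }z,\qquad H(2+4\varepsilon,0)<0 .$$
We may therefore define
$$a_b=\min\{a\in I:\ H(a,\cdot)\text{ has a zero in }[-\tfrac12,\tfrac12]\},$$
and $a_b>2+\varepsilon$.

For $2+\varepsilon\le a<a_b$, the two zeros are not real, so there is a bounded non-real orbit. Lemma 1 gives such an orbit for all smaller $a$. By (A),
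$$h(f_{a,b})<\log2\qquad\text{for all }a<a_b. \tag{4}$$

For $2+\varepsilon\le a<a_b$ we have $H(a,\cdot)>0$ on $[-\frac12,\frac12]$. Hence $H(a_b,\cdot)\ge0$ there. It follows that $a_b<2+4\varepsilon$, and that a real zero $c$ of $H(a_b,\cdot)$ is a multiple zero. There are only two zeros in all, so
$$H=H_z=0,\qquad H_{zz}\neq0\qquad\text{at }(a_b,c). \tag{5}$$

### The geometric meaning of $H$

For $|n|\ge2$, let $p$ be the one of $p_\pm$ with sign $s_n$. Then
$$(x_n+p)(x_n-p)=-(x_{n+1}-p)-b(x_{n-1}-p),\qquad |x_n+p|\ge1.2 .$$
So in either time direction, the finite number $\limsup_n\sup_z|x_n-p|$ is at most $1.08/1.2$ times itself. It is therefore zero.

Thus $x_n\to p_-$ as $n\to+\infty$, uniformly in $z$. As $n\to-\infty$, the uniform limit is $p_-$ if $b>0$ and $p_+$ if $b<0$. Consequently, for real $z$, the curve
$$z\mapsto(x_1,z)$$
is an arc of the stable manifold of $(p_-,p_-)$. The curve
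$$z\mapsto f(z,x_{-1})=(x_1-H(a,z),\,z)$$
is an arc of the unstable manifold of $(p_-,p_-)$ if $b>0$, and of $(p_+,p_+)$ if $b<0$.

So $H$ is the horizontal gap between these two arcs, and (5) is the quadratic tangency of statement 3. It unfolds generically if $H_a(a_b,c)\ne0$, which we prove next.

## 5. The maximum principle

**Proposition 3.** *There is $\theta\in(0,1)$ such that, for every bounded real sequence $x$ and every index $k$,*
$$x_k=c\quad\Longrightarrow\quad F_k(x)-a_b\le\theta\,\sup_n\,\bigl(F_n(x)-a_b\bigr). \tag{6}$$
*The inequality is strict if $x$ is periodic. Moreover, $H_a(a_b,c)=\theta-1<0$.*

*Proof.* Let $\xi=x(a_b,c)$ be the tangency orbit, and let $v=\partial_zx(a_b,c)$. Then $v_0=1$, and $v$ is bounded by Cauchy's estimate. Differentiating the equations of Lemma 2, and using $H_z=0$ at index $0$, gives $L_\xi v=0$. Put $\lambda_n=-b^{-n}v_n$. Then $\lambda_0=-1$ and
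$$\lambda_{n-1}+2\xi_n\lambda_n+b\lambda_{n+1}=0\qquad(n\in\mathbb Z). \tag{7}$$
We show that $\lambda_n>0$ for all $n\ne0$, and that $\theta:=\sum_{n\ne0}\lambda_n<1$.

*Size.* Suppose $\varepsilon|v_{n-1}|<2.7|v_n|$ for some $n\ge1$. Since $|2\xi_n|\ge3.8$, we get $|v_{n+1}|>1.1|v_n|$. The supposition then holds at $n+1$ too, so by induction $v$ is unbounded.

Similarly, suppose $|v_{n+1}|<0.3|v_n|$ for some $n\le-1$. Since $|2\xi_n|\ge0.6$, we get $\varepsilon|v_{n-1}|>0.3|v_n|$, so $|v_{n-1}|>3.75|v_n|$. The supposition then holds at $n-1$, and again $v$ is unbounded.

Neither case can occur. In terms of $\lambda$, this gives
$$|\lambda_n|\le\tfrac{10}{27}|\lambda_{n-1}|\quad(n\ge1),\qquad|\lambda_n|\le\tfrac4{15}|\lambda_{n+1}|\quad(n\le-1).$$
Hence $\sum_{n\neq0}|\lambda_n|\le\frac{10}{17}+\frac4{11}<1$.

*Sign.* Let $n\neq0$. By these bounds, the outer term of (7) whose index is farther from $0$ has modulus at most $|\xi_n\lambda_n|$. The other outer term therefore has the sign of $-\xi_n\lambda_n$. That is,
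$$\operatorname{sgn}\lambda_{n-1}=-s_n\operatorname{sgn}\lambda_n\quad(n\ge1),\qquad \operatorname{sgn}(b\lambda_{n+1})=-s_n\operatorname{sgn}\lambda_n\quad(n\le-1).$$
Starting from $\lambda_0=-1$, the definition of the $s_n$ gives $\lambda_n>0$ for all $n\ne0$.

*Summation by parts.* By (7), $\sum_n\lambda_n(L_\xi u)_n=0$ for every bounded sequence $u$. Take $u=x-\xi$ and use (1). This gives the key identity
$$\boxed{\ \sum_n\lambda_n\bigl(F_n(x)-a_b\bigr)=\sum_n\lambda_n(x_n-\xi_n)^2 .\ }$$
If $x_0=c=\xi_0$, the only term on the right with negative weight vanishes. Hence
$$F_0(x)-a_b\le\sum_{n\ne0}\lambda_n\bigl(F_n(x)-a_b\bigr),$$
with equality only for $x=\xi$. The signs of $\xi$ show that it is not periodic. This proves (6) and its strict form for $k=0$. Shifting $x$ gives every $k$.

Finally, take $u=\partial_ax(a_b,c)$, which is bounded by Cauchy's estimate. Then $(L_\xi u)_n=1$ for $n\neq0$, and $(L_\xi u)_0=1+H_a$. So $\theta-(1+H_a)=0$. ∎

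This completes the proof of statement 3.

## 6. Counting periodic solutions

Fix $a\ge a_b$. Put $\delta=\frac{1-\theta}{1+\theta}(a-a_b)$, so that
$$a-\delta-a_b=\theta\,(a+\delta-a_b)\ge0. \tag{8}$$
Choose $R$ so large that $\frac12+\sqrt{a+\delta+1+3R}\le R$.

We identify $N$-periodic sequences with vectors of length $N$, and write $Q=[-R,R]^N$. The *itinerary* of a real sequence that avoids the value $c$ is the sequence of signs of $x_n-c$.

**Proposition 4.** *Let $\ell:\mathbb R^N\to\mathbb R^N$ be affine, with $|\ell_n-a|\le\delta$ on $Q$ for every $n$. Then the system $F(x)=\ell(x)$ has exactly $2^N$ solutions in $\mathbb C^N$. They all lie in $Q$ and avoid $c$, and there is one for each $N$-periodic itinerary.*

*Proof.* Given $\sigma\in\{\pm1\}^N$, define
$$\Phi(x)_n=c+\sigma_n\sqrt{\max\bigl\{0,\ (x_n-c)^2-F_n(x)+\ell_n(x)\bigr\}} .$$
The terms $x_n^2$ cancel, and $|c|<\frac12$. So on $Q$ the radicand is at most $a+\delta+1+3R$. Thus $\Phi$ maps $Q$ continuously into itself, and by Brouwer's theorem it has a fixed point $x$. At each index $n$, one of the following holds:

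* $\sigma_n(x_n-c)>0$ and $F_n(x)=\ell_n(x)\le a+\delta$;
* $x_n=c$ and $F_n(x)\ge\ell_n(x)\ge a-\delta$.

Suppose the second case occurs. Let $e$ be the largest value of $F_n(x)-a_b$ among the indices with $x_n=c$. Then $e\ge a-\delta-a_b\ge0$. The strict form of (6), together with (8), gives
$$e<\theta\max\{e,\ a+\delta-a_b\}=\max\{\theta e,\ a-\delta-a_b\}\le e,$$
which is absurd. So $x$ is a solution with itinerary $\sigma$. This produces $2^N$ distinct solutions.

There are no others, by the following elementary case of Bézout's bound. On the set of complex solutions, each $x_n^2$ equals an affine function. So every polynomial agrees there with a linear combination of the $2^N$ square-free monomials. Polynomials take arbitrary prescribed values on any finite set, so there are at most $2^N$ solutions. ∎

Taking $\ell\equiv a$ shows that every complex periodic orbit is real. By (A), $h(f_{a,b})=\log2$ for all $a\ge a_b$. With (4), this proves statement 1.

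Now let $a>a_b$, so that $\delta>0$. A *pseudo-orbit* will mean a periodic real sequence $x$ with $\|F(x)-a\|<\delta/2$. By Proposition 4 with the constant map $\ell\equiv F(x)$, a pseudo-orbit lies in $Q$ and avoids $c$.

**Corollary 5.** *Let $C=4R/\delta$. Any two pseudo-orbits $x,y$ with the same itinerary satisfy*
$$\|x-y\|\le C\,\|F(x)-F(y)\| .$$

*Proof.* Suppose not. Take a common period $N$ and an index $j$ with $|y_j-x_j|=\|x-y\|>0$. Define the affine map
$$\ell(u)=F(x)+\frac{u_j-x_j}{y_j-x_j}\,\bigl(F(y)-F(x)\bigr).$$
On $Q$ we have $\|\ell-a\|<\delta/2+2R/C=\delta$. But $x$ and $y$ are distinct solutions of $F=\ell$ with the same itinerary. This contradicts Proposition 4. ∎

## 7. The horseshoe

We keep $a>a_b$ and deduce statement 2 from Corollary 5. Let $K\subset\mathbb R^2$ be the set of points with bounded orbit, and let $P$ be the closure of the set of periodic points. The set $P\subset[-R,R]^2$ is compact and invariant, and $P\subset K\cap\Omega$.

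### Conjugacy to the shift

By (6), no bounded real orbit takes the value $c$, since $a-a_b>\theta(a-a_b)$. So itineraries define a continuous map $\pi:K\to\{\pm1\}^{\mathbb Z}$ that intertwines $f$ with the shift. The compact set $\pi(P)$ contains every periodic sequence, so $\pi(P)=\{\pm1\}^{\mathbb Z}$.

We use the following closing operation. Suppose $x$ is an orbit and $\|q_i(x)-q_j(x)\|\le\eta$, with $i<j$ and $\eta$ small. Repeating the block $x_i,\dots,x_{j-1}$ gives a pseudo-orbit $\tilde x$ with
$$\|F(\tilde x)-a\|\le2\eta,\qquad\|q_i(\tilde x)-q_i(x)\|\le\eta .$$
By Proposition 4 and Corollary 5, $\tilde x$ is within $2C\eta$ of a true periodic orbit. Every nonwandering point is therefore a limit of periodic points, and $\Omega=P$.

**Claim.** *If an orbit $x$ in $P$ and an orbit $y$ in $K$ have the same itinerary, then $x=y$.*

*Proof.* Fix a small $\eta>0$. The constants in $O(\eta)$ below depend only on $C$.

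By boundedness, there are times $0<i<j$ such that $\|q_i-q_j\|\le\eta$ for both $x$ and $y$. Closing both orbits gives two pseudo-orbits with the same itinerary. By Corollary 5, $\|q_i(x)-q_i(y)\|=O(\eta)$. In the same way, $\|q_k(x)-q_k(y)\|=O(\eta)$ for some $k<0$.

Since $x$ lies in $P$, there is a periodic orbit $u$ that is $\eta$-close to $x$ at the indices $k-1,\dots,i$ and has the same itinerary there. Take a period $N>i-k+2$ of $u$. Replace $u_k,\dots,u_{i-1}$ by $y_k,\dots,y_{i-1}$, and repeat this replacement $N$-periodically.

The resulting sequence $\tilde u$ has the same itinerary as $u$. The recurrence fails only at the joins, so $\|F(\tilde u)-a\|=O(\eta)$. Corollary 5 gives $|y_0-u_0|=O(\eta)$, and hence $|y_0-x_0|=O(\eta)$. Thus $x_0=y_0$, and shifting gives $x=y$. ∎

Since $\pi|_P$ is onto, the claim shows that $K=P=\Omega$ and that $\pi$ is a bijection. By compactness, $\pi$ is a conjugacy to the full two-shift.

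### Hyperbolicity

Let $x$ be a periodic orbit and $w$ a periodic real sequence. Apply Corollary 5 to $x$ and $x+tw$, and let $t\to0$. This gives
$$\|w\|\le C\,\|L_xw\| . \tag{9}$$
The period of $w$ is arbitrary, so (9) holds for finitely supported $w$. By approximation, it holds for all $w$ tending to $0$ at both ends.

Every periodic point is a saddle. Indeed, since $|b|<1$, a multiplier of modulus one would be $\pm1$. It would give a nonzero periodic solution of $L_xw=0$, contrary to (9). There are no sources, because $|b|<1$. There are no sinks, because a sink would be isolated in the Cantor set $P$.

Let $V=(v_0,v_{-1})$ be a stable vector at $q_0(x)$, and extend it to a solution of $L_xv=0$. Apply (9) first to $w_n=v_n\mathbf 1_{n\ge0}$. The only possibly nonzero entries of $L_xw$ are $v_0$ and $-bv_{-1}$, so
$$|v_n|\le C\|V\|\qquad(n\ge0).$$
Next apply (9) to $w_n=nv_n\mathbf 1_{n\ge0}$. Now $(L_xw)_n$ is $0$ for $n<0$, is $v_1$ for $n=0$, and is $v_{n+1}-bv_{n-1}$ for $n\ge1$. Hence
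$$n\,|v_n|\le2C^2\|V\|\qquad(n\ge0).$$
For an unstable vector, the sequences $v_n\mathbf 1_{n<0}$ and $(n+1)v_n\mathbf 1_{n<0}$ give in the same way
$$|n+1|\,|v_n|\le2C^2\|V\|\qquad(n<0).$$

So there is an integer $M\ge1$, depending only on $C$, such that the stable and unstable lines $E^s,E^u$ at every periodic point satisfy, for all $k\in\mathbb Z$,
$$\begin{aligned}\|Df^{k+M}V\|&\le\tfrac12\|Df^kV\|&&(V\in E^s),\\ \|Df^{k+M}V\|&\ge2\,\|Df^kV\|&&(V\in E^u).\end{aligned} \tag{10}$$
Periodic points are dense in $K$. Passing to limits, we find lines $E^s,E^u$ satisfying (10) at every point of $K$.

By (10), these two lines are distinct. They consist exactly of the vectors with bounded forward orbit and bounded backward orbit, respectively. They are therefore unique and invariant. They are also continuous, since (10) is a closed condition. Thus $K=\Omega$ is hyperbolic, which proves statement 2.

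## 8. Dependence on $b$

Fix $b$ with $0<|b|<0.08$. By (5) and Proposition 3, the Jacobian determinant of $(H,H_z)$ with respect to $(a,z)$ at $(a_b,c)$ is $H_aH_{zz}\ne0$. The implicit function theorem gives a real analytic solution $(\alpha(b'),\gamma(b'))$ of $H=H_z=0$ for $b'$ near $b$, equal to $(a_b,c)$ at $b$. For such $b'$ we still have
$$2+|b'|<\alpha(b')<2+4|b'|,\qquad|\gamma(b')|<\tfrac12 .$$

The definition of $a_{b'}$ gives $\alpha(b')\ge a_{b'}$. At the parameter $\alpha(b')$, the bounded orbit $x$ with $x_0=\gamma(b')$ carries the nonzero bounded solution $v=\partial_zx$ of $L_xv=0$. So $K$ is not hyperbolic there, and §7 rules out $\alpha(b')>a_{b'}$. Hence $a_{b'}=\alpha(b')$ is analytic near $b$.

Finally, the bounds $2+|b|<a_b<2+4|b|$ show that $a_b\to2$ as $b\to0$. They also show that $(a_b-2)/b$ is greater than $1$ for $b>0$ and less than $-1$ for $b<0$. So $a_b$ is not differentiable at $0$. This proves statement 4 and completes the proof of the Theorem. ∎
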